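# The $\lambda_g$ formula from the zeros of a differential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the $\lambda_g$ formula of Faber and Pandharipande using only classical intersection theory. It needs no stable maps, virtual classes, torus localization or Hurwitz numbers. We write the $\kappa$ classes as power sums of the cotangent classes at the zeros of a twisted logarithmic differential. One adjunction formula then shows that the ratios of their integrals against $\lambda_g$ depend only on the number of zeros, so they can be read off in genus $0$.

## 1. Introduction

Let $\overline M_{g,n}$ be the moduli stack of stable pointed complex curves. Let $\psi_i$ be the cotangent line classes and $\lambda_g$ the top Chern class of the Hodge bundle $\mathbb E_g$, with $\lambda_0=1$ in genus $0$. For $g\ge1$ put $b_g=\int_{\overline M_{g,1}}\psi_1^{2g-2}\lambda_g$.

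**Theorem (Faber–Pandharipande).** *For $g,n\ge 1$ and integers $a_i\ge0$ with $\sum a_i=2g-3+n$,*
$$\int_{\overline M_{g,n}}\psi_1^{a_1}\cdots\psi_n^{a_n}\lambda_g=\binom{2g-3+n}{a_1,\dots,a_n}\,b_g .$$

For other values of $\sum a_i$ the integral vanishes for dimension reasons.

### Previous proofs

Getzler and Pandharipande [GP] found the formula as a consequence of the Virasoro constraints, which were later proved for target curves [OP]. The first proof [FP] uses virtual localization on stable maps to $\mathbb P^1$, followed by rank computations for several families of matrices indexed by partitions.

The shortest proofs I know start from a formula that already expresses these integrals combinatorially, and then extract the answer from the cut-and-join equation.

- Liu, Liu and Zhou [LLZ] start from the Mariño–Vafa formula.
- Goulden, Jackson and Vakil [GJV] start from the ELSV formula. Kazarian [Ka, §8] and Mulase and Zhang [MZ] give streamlined versions of this route.

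Pandharipande [P] also obtains the formula from a comparison of the $\kappa$ rings in genus $g$ and genus $0$, which he proves using the virtual geometry of stable maps.

### What is new

The contribution of this paper is the proof. Its one new geometric ingredient is Lemma 1, an excision argument on a vector bundle. This takes the place of virtual localization and of the ELSV and Mariño–Vafa formulas. After it, there is no linear system, recursion or differential equation to solve. To my knowledge this is the first proof that uses neither Gromov–Witten theory nor Hurwitz theory.

Three ideas are borrowed. The comparison of $\kappa$ classes on $\overline M_{g,m}$ and $\overline M_{0,2g+m}$ is from [P]. The use of $\lambda_h^2=0$ to discard unwanted loci appears in [FP]. Adjunction at a zero of a differential is standard in the study of strata of differentials; see [C].

### Standard facts used

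Chow groups have rational coefficients.

**(A) Intersection theory** [F, V, Kr]. We use the projection, base change and self-intersection formulas, and the excision sequence. We also use the surjectivity of pullback to a vector bundle and of pushforward along a finite surjection.

**(B) The Jacobian** [BLR, 8.4/1, 9.4/1]. For a family of pointed stable curves, the line bundles of degree $0$ on every irreducible component, trivialized at the first marking, form a smooth separated group scheme over the base. Its Lie algebra is the dual of the Hodge bundle.

**(C) The Hodge bundle** [M, §5]. It is compatible with forgetful maps, and it restricts to $\mathbb E_h\oplus\mathbb E_{g-h}$ on $\overline M_{h,1}\times\overline M_{g-h,m+1}$. Mumford's relation gives $c_h(\mathbb E_h)^2=0$ for $h\geq1$.

**(D) Forgetting points** [AC, (1.9), (1.12), (1.13)]. Put
$$F_{g,n}(x_1,\dots,x_n)=\int_{\overline M_{g,n}}\frac{\lambda_g}{\prod_i(1-x_i\psi_i)}.$$
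The string equation says
$$F_{g,n+1}(x_1,\dots,x_n,0)=(x_1+\dots+x_n)\,F_{g,n}(x_1,\dots,x_n).\tag{1}$$
Since $F_{0,3}=1$ and $F_{g,1}(x)=b_gx^{2g-2}$, it gives
$$F_{0,n}=(x_1+\dots+x_n)^{n-3},\qquad F_{g,n}(x,0,\dots,0)=b_g\,x^{2g-3+n}.\tag{2}$$

On the universal curve $\pi$ over $\overline M_{g,m}$, let $\omega_{\log}=\omega_\pi(p_1+\dots+p_m)$ and $K=c_1(\omega_{\log})$. Put $\kappa_a=\pi_*K^{a+1}$. For $d_1,\dots,d_k\ge1$, the pushforward of $\psi_{m+1}^{d_1}\cdots\psi_{m+k}^{d_k}$ from $\overline M_{g,m+k}$ to $\overline M_{g,m}$ is
$$P_d(\kappa)=\sum_{\sigma\in S_k}\ \prod_{\text{cycles }\tau\text{ of }\sigma}\kappa_{\sum_{i\in\tau}(d_i-1)}.\tag{3}$$
We need only that the polynomial $P_d$ is independent of $g$ and $m$, and that it equals $\kappa_{d_1-1}$ when $k=1$.

## 2. Differentials with nonzero residues

In §§2–3, fix $g\ge0$ and $m\ge2$ with
$$N=2g-2+m\geq 1,$$
and write $M=\overline M_{g,m}$. A subscript $S$ denotes base change to $S$; in particular $\pi:C_S\to S$ is the universal curve. Pullbacks of classes are not indicated. Call the nodes and markings of a curve its *special points*.

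Let $T$ be a connected nodal curve, $\Sigma$ a finite set of smooth points, and $L$ a line bundle of degree $0$ on every component. A nonzero section of $L^{-1}$ vanishes nowhere. By Serre duality,
$$H^1(T,\omega_T(\Sigma)\otimes L)=0\quad\text{unless $\Sigma$ is empty and $L$ is trivial.}\tag{4}$$

Let $J\to M$ be the Jacobian of (B), with universal line bundle $\mathcal L$ on $C_J$. By (4), $\pi_*(\omega_{\log}\otimes\mathcal L)$ is a vector bundle on $J$ whose formation commutes with base change. Its total space
$$V=\{(C,L,s): s\in H^0(C,\omega_{\log}\otimes L)\}$$
is smooth over $M$. It has the section $e(C)=(C,\mathcal O_C,0)$, over which $\mathcal L$ is trivial. Define
$$\epsilon:A^*(V)\to\mathbb Q,\qquad \epsilon(\alpha)=\int_M\lambda_g\cdot e^*\alpha .$$

Let $U\subset V$ be the open substack where $s$ is nonzero at every special point. Although $U$ is disjoint from $e(M)$, it determines $\epsilon$.

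**Lemma 1.** *If $\alpha|_U=0$, then $\epsilon(\alpha)=0$. Hence $\epsilon$ descends to a linear function on $A^*(U)$.*

*Proof.* Consider the following finitely many pairs $(S,q)$:

- $S=M$, and $q$ is a marking;
- $S\to M$ is the gluing map onto a boundary divisor, and $q$ is the glued node.

In each case $S$ is smooth and finite over $M$, and the residue trivializes $q^*\omega_{\log}$. So evaluation at $q$ is a map of vector bundles on $J_S$,
$$r:V_S\to q^*\mathcal L .$$
Let $Z\subset V_S$ be its zero locus. The complement $V\setminus U$ is the union of the images of these loci $Z$. By excision, a class vanishing on $U$ is a sum of pushforwards of classes on them. By base change along $e$, it suffices to prove
$$\int_S\lambda_g\cdot e^*\alpha=0\quad\text{for every }\alpha\in A^*(V_S)\text{ pushed forward from }Z.$$

We first find where $r$ can fail to be surjective. Let $\nu:\widetilde C\to C$ be the normalization at $q$, which is the identity if $q$ is a marking. Let $\Sigma$ be the set of markings other than $q$; it is nonempty because $m\ge2$. There is an exact sequence
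$$0\to\nu_*\big(\omega_{\widetilde C}(\Sigma)\otimes\nu^*L\big)\to\omega_{\log}\otimes L\to(\omega_{\log}\otimes L)|_q\to0 .$$
By (4), $r$ is surjective at $(C,L)$ unless $\widetilde C$ has a connected component that misses $\Sigma$ and on which $L$ is trivial. This can happen only when
$$S=\overline M_{h,1}\times\overline M_{g-h,m+1},\qquad 1\le h\le g.$$
For such $S$, let $Y\subset J_S$ be the locus where $L$ is trivial on the unmarked genus $h$ side. Here $J_S$ is the product of the Jacobians of the two sides. So $Y$ is smooth and closed, contains the zero section, and has normal bundle $\mathbb E_h^\vee$. For all other $S$, put $Y=\emptyset$.

Over $J_S\setminus Y$, the locus $Z$ is a subbundle of $V_S$ with quotient $q^*\mathcal L$. Every class on this subbundle is pulled back from the base. Hence, over $J_S\setminus Y$, the class $\alpha$ is a multiple of $[Z]=c_1(q^*\mathcal L)$. By excision again,
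$$\alpha=c_1(q^*\mathcal L)\cdot\beta+j_*\gamma$$
for some classes $\beta$ and $\gamma$, where $j:V_Y\hookrightarrow V_S$ is the inclusion.

The first term is killed by $e^*$, since $\mathcal L$ is trivial over $e$. If $Y\neq\emptyset$, then $e$ factors through $V_Y$, so $e^*j_*\gamma$ is a multiple of $c_h(\mathbb E_h)$ by the self-intersection formula. Finally, by (C), on $S$ we have
$$\lambda_g\cdot c_h(\mathbb E_h)=c_h(\mathbb E_h)^2\,c_{g-h}(\mathbb E_{g-h})=0.\qquad\square$$

## 3. Ordering the zeros

Every component of a curve in $M$ contains a special point. So over $U$ the section $s$ does not vanish identically on any component. Its zero divisor is therefore finite and flat of degree $N$ over $U$. It lies in the complement $C^\circ$ of the special points.

Let $X$ parametrize a point of $U$ together with an ordering of the zeros,
$$\operatorname{div}(s)=z_1+\dots+z_N .$$
The map $\rho:X\to U$ is finite and flat of degree $N!$: one chooses $z_1$ in $\operatorname{div}(s)$, then $z_2$ in $\operatorname{div}(s)-z_1$, and so on.

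The points $z_i$ determine $L\cong\omega_{\log}^{-1}(\sum z_i)$, and they determine $s$ up to a scalar. Thus $X$ is a $\mathbb G_m$-torsor over an open substack of the fibre power $C^\circ\times_M\dots\times_MC^\circ$, namely the locus where this bundle has degree $0$ on every component. In particular $X$ is smooth over $M$.

For a set partition $\Pi$ of $\{1,\dots,N\}$, let $X_\Pi\subset X$ be the diagonal on which $z_i=z_j$ whenever $i$ and $j$ lie in the same block. By the description just given, $X_\Pi$ is smooth of codimension $N-|\Pi|$.

Using Lemma 1, define
$$\phi:A^*(X)\to\mathbb Q,\qquad\phi(\alpha)=\frac1{N!}\,\epsilon(\rho_*\alpha).$$
By the projection formula,
$$\phi(\alpha)=\int_M\lambda_g\cdot\alpha\qquad\text{for }\alpha\in A^*(M).\tag{5}$$

Put $\ell=c_1(\mathcal L)$ and $I=\pi_*\big(\ell\cdot A^*(C_X)\big)$. By the projection formula, $I$ is an ideal of $A^*(X)$. We claim that
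$$\phi(I)=0.\tag{6}$$
Given $\gamma\in A^*(C_X)$, push it forward to $C_U$ and extend the result to a class $\bar\gamma$ on $C_V$. Then $\pi_*(\ell\bar\gamma)$ extends $\rho_*\pi_*(\ell\gamma)$ to $V$, and
$$e^*\pi_*(\ell\bar\gamma)=\pi_*(e^*\ell\cdot e^*\bar\gamma)=0.$$
This proves (6).

Write $\equiv$ for congruence modulo $I$. Let $K_i=z_i^*K\in A^1(X)$. Since $z_i$ is never a special point, $K_i$ is the class of the cotangent line at $z_i$.

**Lemma 2.** *For all $a\geq 0$,*
$$\kappa_a\equiv K_1^a+\dots+K_N^a.\tag{7}$$
*If $i$ lies in the block $B$ of $\Pi$, then*
$$K_i\cdot[X_\Pi]\equiv\sum_{B'\in\Pi,\ B'\ne B}\frac{|B'|}{|B|+1}\,[X_{\Pi(B,B')}],\tag{8}$$
*where $\Pi(B,B')$ is obtained from $\Pi$ by merging $B$ and $B'$.*

*Proof.* The section $s$ gives an isomorphism on $C_X$,
$$\omega_{\log}\otimes\mathcal L\cong\mathcal O(z_1+\dots+z_N).$$
Take first Chern classes, multiply by $K^a$ and apply $\pi_*$. This gives (7).

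For (8), pull the same isomorphism back by $z_i$ and restrict it to $X_\Pi$. If $j\in B$, then $z_i^*\mathcal O(z_j)$ restricts to the tangent line at $z_i$, of class $-K_i$. If $j$ lies in another block $B'$, it restricts to the line bundle of the divisor $\{z_i=z_j\}=X_{\Pi(B,B')}$. So on $X_\Pi$,
$$K_i+z_i^*\ell=-|B|\,K_i+\sum_{B'\ne B}|B'|\,[X_{\Pi(B,B')}].$$
Push this forward to $X$, and note that $z_i^*\ell=\pi_*(\ell\cdot[z_i])\in I$. $\square$

**Proposition.** *For every polynomial $P$ in the $\kappa$ classes that is homogeneous of degree $N-1$,*
$$\int_{\overline M_{g,m}}\lambda_g\,P(\kappa)=c_N(P)\cdot t_{g,m},$$
*where $c_N(P)\in\mathbb Q$ depends only on $N$ and $P$, and $t_{g,m}\in\mathbb Q$ does not depend on $P$.*

*Proof.* Use (7) to replace $P(\kappa)$ by a homogeneous polynomial of degree $N-1$ in $K_1,\dots,K_N$. For each monomial, start from $[X]$, which is the diagonal of the partition into $N$ singletons. Multiply by the $N-1$ factors of the monomial in order of increasing index, using (8) each time.

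Each step lowers the number of blocks by one. So we end with a multiple of the class of the small diagonal $\Delta=\{z_1=\dots=z_N\}$:
$$P(\kappa)\equiv c_N(P)\,[\Delta].$$
Rules (7) and (8) involve $g$ and $m$ only through $N$, so the same is true of $c_N(P)$. Apply $\phi$, use (5) and (6), and put $t_{g,m}=\phi([\Delta])$. $\square$

## 4. Proof of the Theorem

Let $g\ge1$ and $m\ge2$. The spaces $\overline M_{g,m}$ and $\overline M_{0,2g+m}$ have the same value of $N$, and the Proposition applies to both. By (2) and the case $k=1$ of (3),
$$\int_{\overline M_{g,m}}\lambda_g\,\kappa_{N-1}=b_g,\qquad\int_{\overline M_{0,2g+m}}\kappa_{N-1}=1 .$$
Hence $c_N(\kappa_{N-1})\neq0$ and $t_{g,m}=b_g\,t_{0,2g+m}$. Therefore, for every $P$ of degree $N-1$,
$$\int_{\overline M_{g,m}}\lambda_g\,P(\kappa)=b_g\int_{\overline M_{0,2g+m}}P(\kappa).\tag{9}$$

Suppose first that exactly $m\ge2$ of the exponents $a_1,\dots,a_n$ are zero. Let $d_1,\dots,d_k$ be the others, so that $n=m+k$. Then $P_d$ has degree $2g-3+m=N-1$. Apply (9) to $P_d$, and use (3) on both sides and then (2):
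$$\int_{\overline M_{g,n}}\psi_1^{a_1}\cdots\psi_n^{a_n}\lambda_g
=b_g\int_{\overline M_{0,2g+n}}\psi_1^{a_1}\cdots\psi_n^{a_n}
=b_g\binom{2g-3+n}{a_1,\dots,a_n}.$$

So the Theorem holds whenever at least two exponents vanish. For every $n\geq1$, this says that
$$F_{g,n+2}(x_1,\dots,x_n,0,0)=b_g\,(x_1+\dots+x_n)^{2g-1+n}.$$
By the string equation (1), the left side equals $(x_1+\dots+x_n)^2F_{g,n}$. Dividing gives
$$F_{g,n}=b_g\,(x_1+\dots+x_n)^{2g-3+n},$$
which is the Theorem in full. $\blacksquare$

## 5. Remarks

**A check.** For $N=3$, rule (8) gives $K_i^2\equiv\frac13[\Delta]$ and $K_iK_j\equiv\frac23[\Delta]$ for $i\neq j$. By (7), $\kappa_2\equiv[\Delta]$ and $\kappa_1^2\equiv5[\Delta]$. This agrees with the known values $\int\kappa_2=1$ and $\int\kappa_1^2=5$ on $\overline M_{0,5}$.

**Why $\lambda_g$ appears.** By the residue theorem, an ordinary logarithmic differential has zero residue at the node of any unmarked tail. Twisting by $L$ removes this obstruction, except where $L$ is trivial on the tail. For a tail of genus $h$, that locus has normal bundle $\mathbb E_h^\vee$, and $\lambda_g$ kills its Euler class. This is the only property of $\lambda_g$ used in §§2–3.
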